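\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lz}{\mathbb{L}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Adm}{\mathfrak{A}}
\newcommand{\Opt}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
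\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Strong Markov solutions of the Navier--Stokes equations]{Strong Markov solutions of the stochastic Navier--Stokes equations driven by L\'evy noise in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes equations are considered on an arbitrary open subset of $\R^d$, $d\ge 2$, with a Wiener noise and a compensated Poisson noise. The noise may be multiplicative, gradient dependent and degenerate. We prove that martingale solutions can be selected so as to form a strong Markov process on the energy space. There are no exceptional times, and the state is the velocity alone. The selected solutions satisfy the energy inequality between any two stopping times, up to an arbitrarily small additive constant. The proof combines Krylov's selection method with a penalized control problem for the energy.
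\end{abstract}

\maketitle

\section{Introduction}

Let $\ocal\subset\R^d$, $d\ge2$, be a nonempty open set. We study the system
\begin{equation}\label{E:NS}
\begin{aligned}
du&=\bigl[\Delta u-(u\cdot\nabla)u-\nabla\pi+f(t)\bigr]dt
+\int_YF(t,u(t-);y)\,\tilde\eta(dt,dy)+G(t,u)\,dW,\\
\diver u&=0,\qquad u|_{\partial\ocal}=0,
\end{aligned}
\end{equation}
for the velocity $u$ and the pressure $\pi$ of a fluid. Here $f$ is a deterministic force, $W$ is a cylindrical Wiener process and $\tilde\eta$ is a compensated Poisson random measure. The initial velocity lies in the space $H$ of solenoidal fields of finite energy.

The main theorem of Motyl \cite[Theorem 5.1]{M1} asserts that, for smooth and possibly unbounded domains in dimensions two and three, every initial velocity gives rise to a martingale solution with weakly c\`adl\`ag paths in $H$. It does not relate the solutions issued from different data, and it does not say how a solution behaves when it is restarted at a later time.

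We prove the following stronger statement, under assumptions implied by those of \cite{M1}; see Theorem \ref{T:main}. For every $\eps>0$ one can choose a martingale solution for each initial time and each initial velocity, in a Borel way, so that
\begin{itemize}
\item the chosen laws form a \emph{strong Markov family on $H$}, which is time homogeneous if the coefficients do not depend on time;
\item the energy inequality holds, in conditional mean, \emph{between any two bounded stopping times}, with an additive error of at most $\eps$.
\end{itemize}
The error does not grow with time. In fact the inequality is exact for a modified energy $\ecal$ satisfying $|x|^2-\eps\le\ecal(s,x)\le|x|^2$. We do not prove the statement with $\eps=0$; see Remark \ref{R:limits}.

\medskip
Let us describe the method. The energy inequality is the source of compactness, but it may be lost when a solution is restarted at a time where its energy is not strongly continuous. We therefore attach to $u$ a real process $E$, an \emph{energy budget}, which obeys the energy inequality in supermartingale form. We define $\ecal(s,x)$ as the least initial budget with which a solution can start from $x$ at time $s$. The aim is to show that an optimal budget is always equal to $\ecal$ evaluated at the current state, so that it carries no information beyond $u$.

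Under the constraint $E\ge|u|^2$ there is no reason for this to hold, because a saving made later cannot be transported back past a time at which the constraint is active. We relax the constraint and introduce a penalty. Savings can then be transported as long as the time integral $A$ of the Lipschitz constant of the penalty is finite. The main step is to construct a penalty which is strong enough to give $\ecal(s,x)\ge|x|^2-\eps$, and weak enough for $A$ to stay finite for a positive time. Every explosion of $A$ lowers the budget by at least $\eps/2$, so explosions cannot accumulate. Between explosions we apply the selection procedure of Krylov \cite{Kr}, \cite[Chapter 12]{SV}.

Several ingredients are borrowed. The supermartingale form of the energy inequality is due to Flandoli and Romito \cite{FR}. The energy is carried as a separate variable in \cite{BFH,HZZ1}. Minimal supersolutions and penalization of an obstacle are standard in the theory of backward equations \cite{EK,Pe}. Piecing a process together at its lifetimes goes back to \cite{INW}. The construction of the penalty in Section \ref{S:penalty} is, as far as we know, new.

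\medskip
Existence in unbounded domains is treated in \cite{BM} for Gaussian noise and in \cite{M1,M2} for L\'evy noise. For pure jump noise on $\R^d$, the paper \cite{BKMR} gives a proof which avoids a strengthened Skorokhod theorem of the type used in \cite{M1}, whose validity it questions. We use only the classical Skorokhod theorem, and we do not rely on these existence results.

The closest earlier result on the Markov property is that of Flandoli and Romito \cite{FR}, for additive noise on the three-dimensional torus. Their selection is Markov only outside a null set of times depending on the initial datum, and they suggest that this restriction may be intrinsic. Their approach was carried over to more general equations in \cite{GRZ}, to jump noise in bounded domains in \cite{DZ}, and to a wider class of solutions in \cite{HZZ2}. The Markov property at all times is known for regular non-degenerate noise \cite{DPD,DO,FR}. For the stochastic Euler equations, a strong Markov selection on an enlarged state space is constructed in \cite{HZZ1}. Deterministic semiflow selections are studied in \cite{CK}. In unbounded domains there is a further obstacle. Even without noise, the energy inequality from almost every time, on which \cite{FR} rests, is known only under conditions on the domain, such as uniform $C^2$ regularity \cite{FKS}. Our theorem needs no non-degeneracy, no additional state variable and no condition on $\ocal$.

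\medskip
Section \ref{S:setting} fixes the notation and Section \ref{S:compact} collects compactness tools. The assumptions are stated in Section \ref{S:problem}. The main theorem is stated and proved in Section \ref{S:existence}. Appendix A deals with stochastic integrals, and Appendix B with conditioning and concatenation.

\section{Functional setting}\label{S:setting}

\subsection{Basic definitions}
Let $\vcal$ be the space of divergence-free fields in $C_c^\infty(\ocal,\R^d)$. Its closures in $L^2$, in $H^1$ and in $H^k$, for a fixed integer $k>\frac d2+1$, are denoted by $H$, $V$ and $V_*$. We write $(\cdot|\cdot)$ and $|\cdot|$ for the scalar product and the norm of $H$, and
\[
\|u\|=\|\nabla u\|_{L^2},\qquad \|u\|_V^2=|u|^2+\|u\|^2 .
\]
The intersection of $\ocal$ with the ball of radius $R$ centred at the origin is denoted by $\ocal_R$. The space $\D([0,\infty);H_w)$ of weakly c\`adl\`ag $H$-valued functions carries the $\sigma$-field generated by the evaluations.

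\subsection{The operators $\acal$ and $B$}
For $u\in H$ and $v\in\vcal$ put
\[
\langle\acal u,v\rangle=-\int_\ocal u\cdot\Delta v,\qquad
\langle B(u),v\rangle=-\int_\ocal\bigl((u\cdot\nabla)v\bigr)\cdot u .
\]
Both expressions are continuous in $v$ for the norm of $V_*$, and $|\langle B(u),v\rangle|\le c|u|^2\|v\|_{V_*}$. If $u\in\vcal$, then $\langle\acal u,u\rangle=\|u\|^2$ and $\langle B(u),u\rangle=0$. If $d\le4$ and $u\in V$, then $\acal u$ and $B(u)$ belong to $V'$, with norms at most $\|u\|_V$ and $c\|u\|_V^2$.

\subsection{Coordinates}
Orthonormalizing a countable subset of $\vcal$ which is dense in $V_*$, we obtain an orthonormal basis $(e_i)_{i\ge1}$ of $H$ contained in $\vcal$, whose span is dense in $V_*$. Let $\Pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$.

We identify $x\in H$ with the sequence $((x|e_i))_i$. The topology of coordinatewise convergence agrees with the weak topology on bounded sets, and it has the same Borel sets as the norm topology. The function $x\mapsto|x|^2$ is lower semicontinuous for it.

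\section{Compactness results}\label{S:compact}

\subsection{The space of c\`adl\`ag functions}
Let $I$ be a countable set. Let $\Lz$ be the Polish space of measurable functions $[0,\infty)\to\R^I$, with convergence in measure on bounded intervals. The c\`adl\`ag functions form a Borel subset $\D$ of $\Lz$, whose Borel $\sigma$-field is generated by the evaluations \cite{MZ}. We denote by $(\dcal_t)$ the uncompleted canonical filtration of $\D$, and by $\mathcal P(\Lz)$ the Polish space of probability measures on $\Lz$.

For a real adapted process $X$ put
\[
\operatorname{Var}_T(X)=\Ex|X(T)|+\sup\sum_k\Ex\bigl|\Ex[X(t_{k+1})-X(t_k)\mid\fcal_{t_k}]\bigr|,
\]
the supremum being over the partitions of $[0,T]$. We use the Meyer--Zheng criterion \cite[Theorem 4]{MZ}, \cite[Theorem 5.8]{Ku}, applied to each coordinate.

\begin{theorem}\label{T:MZ}
Let $X_n=(X_n^\iota)_{\iota\in I}$ be adapted c\`adl\`ag processes such that $\sup_n\operatorname{Var}_T(X_n^\iota)<\infty$ for all $T$ and $\iota$. Then their laws are relatively compact in $\mathcal P(\Lz)$, and every limit is carried by $\D$.
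\end{theorem}

\subsection{Deterministic compactness criterion}

\begin{lemma}\label{L:det}
Let $(u_n)$ be bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and suppose that each coordinate converges in measure. Then the limit $u$ belongs to the same space, and $u_n\to u$ weakly in $L^2(0,T;V)$ and strongly in $L^2((0,T)\times\ocal_R)$ for every $R$.
\end{lemma}

\begin{proof}
The coordinates identify every weak limit, which gives the first two assertions. Elements of $V$, extended by zero, lie in $H^1(\R^d)$. So $V\to L^2(\ocal_R)$ is compact by Rellich's theorem. Arguing by contradiction, for every $\gamma>0$ we find $N$ such that
\[
\|x\|_{L^2(\ocal_R)}\le\gamma\|x\|_V+N\sum_{i\le N}|(x|e_i)|,\qquad x\in V .
\]
Apply this to $u_n-u$, whose coordinates tend to zero in $L^2(0,T)$.
\end{proof}

\subsection{Supermartingales}
We use the optional sampling and optional section theorems, and the following standard regularization property \cite{DM}. Let $S$ be c\`adl\`ag and bounded in $L^1$ on bounded intervals. If $S$ is a supermartingale along a dense set $\tcal$ of times, then it is a supermartingale for the usual augmentation of the filtration, and $\Ex S(t)\to\Ex S(0)$ as $t\downarrow0$ in $\tcal$.

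\begin{lemma}\label{L:super}
Let $S$ be a c\`adl\`ag supermartingale with $\sup_{t\le T}\Ex|S(t)|\le C$. Then $\Pb(\sup_{t\le T}|S(t)|>r)\le3C/r$. If $N$ is the number of downward jumps of $S$ in $[0,T]$ of size at least $\gamma>0$, then $\Pb(N\ge n)\to0$ as $n\to\infty$, at a rate depending only on $C$ and $\gamma$.
\end{lemma}

\begin{proof}
The first assertion is Doob's maximal inequality. If $\sup_{t\le T}|S(t)|\le r$, each jump counted by $N$ crosses one of the finitely many intervals $[k\gamma/2,(k+1)\gamma/2]\subset[-r,r]$. By Doob's crossing inequality, the expected total number of downcrossings of these intervals is at most some $C'(C,\gamma,r)$. Hence $\Pb(N\ge n)\le3C/r+C'/n$.
\end{proof}

\section{Stochastic Navier--Stokes equations driven by L\'evy noise}\label{S:problem}

\subsection{The noise}
Filtrations satisfy the usual conditions unless stated otherwise. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $Y_W$. Let $\eta$ be a time homogeneous Poisson random measure on a measurable space $(Y,\ycal)$ with $\sigma$-finite intensity $\nu$, and let $\tilde\eta=\eta-dt\otimes\nu$. Both are taken relative to the same filtration, so the increments of the pair $(W,\eta)$ after time $t$ are independent of $\fcal_t$ \cite[Section II.6]{IW}.

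\subsection{Statement of the problem}
The maps $F:[0,\infty)\times V\times Y\to H$ and $G:[0,\infty)\times V\to\mathcal L_{HS}(Y_W,H)$ are measurable. We set them equal to zero on $H\setminus V$.

It is convenient to treat the two noises together. There is a countably generated $\sigma$-field $\ycal_0\subset\ycal$, on which $\nu$ is $\sigma$-finite, such that $F$ remains measurable when $\ycal$ is replaced by $\ycal_0$. On the separable Hilbert space $\hh=Y_W\oplus L^2(Y,\ycal_0,\nu)$ define $\sigma(t,x):\hh\to H$ by
\[
\sigma(t,x)^*v=\bigl(G(t,x)^*v,\ (F(t,x;\cdot)|v)\bigr),\qquad v\in H .
\]
Thus $\|\sigma(t,x)\|_{HS}^2=\|G(t,x)\|_{HS}^2+\int_Y|F(t,x;y)|^2\nu(dy)$.

\medskip
\noindent\textbf{Assumptions.}
\begin{itemize}
\item[(A)] $f\in L^2_{loc}([0,\infty);V')$.
\item[(N.1)] There are $a\in(0,2]$ and $\lambda,\kappa\ge0$ such that
\[
\|\sigma(t,x)\|_{HS}^2\le(2-a)\|x\|^2+\lambda|x|^2+\kappa,\qquad t\ge0,\ x\in V .
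\]
\item[(N.2)] For each $v\in\vcal$ there is $C_v$ such that $|\sigma(t,x)^*v|_\hh^2\le C_v(1+|x|^2)$ for all $t\ge0$ and $x\in V$.
\item[(N.3)] Let $T>0$ and $v\in\vcal$. If $(u_n)$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ and $u_n\to u$ in $L^2((0,T)\times\ocal_R)$ for all $R$, then $\sigma(\cdot,u_n)^*v\to\sigma(\cdot,u)^*v$ in $L^2(0,T;\hh)$.
\end{itemize}

\begin{remark}
The hypotheses of \cite[Section 4.2]{M1} imply these, once $f$, $F$ and $G$ are extended by zero beyond the time horizon. In the labelling of that paper, (N.1) follows from the coercivity in (G.2) and the second moment bound in (F.2). Condition (N.2) follows from the same bound and the growth condition in (G.3). Condition (N.3) follows from (F.3) and the last part of (G.3). The Lipschitz conditions, the higher moments of $F$ and the restriction $a>2-\frac2{3+\gamma}$ made there are not needed here.
\end{remark}

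\begin{definition}\label{D:solution}
A \emph{martingale solution starting from $x\in H$ at time $s\ge0$} consists of a filtered probability space, noises $W$ and $\eta$ on it, and an adapted process $u$ with paths in $\D([0,\infty);H_w)\cap L^2_{loc}([0,\infty);V)$ such that, for each $v\in\vcal$, almost surely for all $t\ge0$,
\begin{align*}
(u(t)|v)={}&(x|v)+\int_0^t\langle f(s+r)-\acal u(r)-B(u(r)),v\rangle\,dr\\
&+\int_0^t\!\!\int_Y(F(s+r,u(r-);y)|v)\,\tilde\eta(dr,dy)+\Bigl(\int_0^tG(s+r,u(r))\,dW(r)\Bigm|v\Bigr).
\end{align*}
\end{definition}

Thus $u(t)$ is the velocity at time $s+t$. For $d\le4$ the identity extends by density to all $v\in V$.

Fix an orthonormal basis $h_j=(h_j^1,h_j^2)$ of $\hh$, and define $L=(L_j)_j$ by
\begin{equation}\label{E:L}
L_j(t)=W(t)h_j^1+\int_0^t\!\!\int_Yh_j^2(y)\,\tilde\eta(dr,dy).
\end{equation}
This is a L\'evy process whose coordinates are martingales with $\langle L_j,L_k\rangle_t=\delta_{jk}t$. A \emph{copy of the noise} is an adapted c\`adl\`ag process with the law of $L$ whose increments after time $t$ are independent of $\fcal_t$. For a predictable $\hh$-valued $\xi$ we write $\int\xi\,dL=\sum_j\int(\xi|h_j)_\hh\,dL_j$.

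The state space is $\St=[0,\infty)\times H$, with points $z=(s,x)$. For a process starting from $z$ we put $Z(t)=(s+t,u(t))$. With $b_i(z)=\langle f(s)-\acal x-B(x),e_i\rangle$, the equation tested against $e_i$ becomes
\begin{equation}\label{E:coord}
(u(t)|e_i)=(x|e_i)+\int_0^tb_i(Z(r))\,dr+\int_0^t\sigma(Z(r-))^*e_i\,dL(r).
\end{equation}
Choose constants $C_i\ge1$ such that
\begin{equation}\label{E:growth}
|b_i(z)|\le C_i\bigl(1+|x|^2+|f(s)|_{V'}\bigr),\qquad|\sigma(z)^*e_i|_\hh^2\le C_i^2(1+|x|^2).
\end{equation}
All topological notions in $\St$ refer to the metric
\[
\dist(z,z')=|s-s'|+\sum_i2^{-i}C_i^{-1}\min\{1,|(x-x'|e_i)|\}.
\]
Finally, put
\[
\ell(s,x)=a\|x\|^2-2\langle f(s),x\rangle-\kappa,\qquad x\in V .
\]

\section{Existence of strong Markov solutions}\label{S:existence}

In the next two statements, $u$ is the canonical process on $\D([0,\infty);H_w)$ and $(\fcal_t)$ is its right-continuous filtration.

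\begin{theorem}\label{T:main}
Let $\ocal\subset\R^d$, $d\ge2$, be any nonempty open set, and assume \textup{(A)} and \textup{(N.1)--(N.3)}. For every $\eps>0$ there are a Borel family $(\Pb_{s,x})_{(s,x)\in\St}$ of probability measures on $\D([0,\infty);H_w)$ and a lower semicontinuous function $\ecal:\St\to\R$ with
\begin{equation}\label{E:close}
|x|^2-\eps\le\ecal(s,x)\le|x|^2,
\end{equation}
such that the following hold for every $(s,x)\in\St$.
\begin{itemize}
\item[(i)] $\Pb_{s,x}$ is the law of a martingale solution starting from $x$ at time $s$. For every $T$, the quantities $\sup_{t\le T}\Ex_{s,x}|u(t)|^2$ and $\Ex_{s,x}\int_0^T\|u\|_V^2\,dt$ are finite.
\item[(ii)] For every stopping time $\tau$ and every bounded measurable $\Phi$,
\[
\Ex_{s,x}\bigl[\Phi(u(\tau+\cdot))\mid\fcal_\tau\bigr]=\Ex_{s+\tau,u(\tau)}\Phi\qquad\text{a.s. on }\{\tau<\infty\}.
\]
\item[(iii)] Under $\Pb_{s,x}$, the process
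\[
e^{-\lambda t}\ecal(s+t,u(t))+\int_0^te^{-\lambda r}\ell(s+r,u(r))\,dr
\]
is a c\`adl\`ag supermartingale.
\end{itemize}
If $f$, $F$ and $G$ do not depend on time, then $\Pb_{s,x}$ and $\ecal(s,x)$ can be taken independent of $s$.
\end{theorem}

\begin{corollary}\label{C:main}
For all bounded stopping times $\tau\le\tau'$, $\Pb_{s,x}$-almost surely,
\begin{equation}\label{E:energy}
\Ex_{s,x}\Bigl[e^{-\lambda(\tau'-\tau)}|u(\tau')|^2+\int_\tau^{\tau'}e^{-\lambda(r-\tau)}\ell(s+r,u(r))\,dr\Bigm|\fcal_\tau\Bigr]\le|u(\tau)|^2+\eps .
\end{equation}
Almost surely, $\limsup_{r\downarrow t}|u(r)-u(t)|^2\le\eps$ for all $t\ge0$. In the autonomous case the operators $P_t\varphi(x)=\Ex_x\varphi(u(t))$, acting on bounded Borel functions on $H$, satisfy $P_{t+r}=P_tP_r$ for all $t,r\ge0$.
\end{corollary}

\begin{proof}
Optional sampling in (iii), together with \eqref{E:close}, gives \eqref{E:energy}. Right-continuity of $\ecal(Z)$ and \eqref{E:close} give $\limsup_{r\downarrow t}|u(r)|^2\le|u(t)|^2+\eps$. Since $u(r)\to u(t)$ weakly, the second assertion follows. The last one follows from (ii).
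\end{proof}

For additive noise one may take $a=2$, $\lambda=0$ and $\kappa=\|\sigma\|_{HS}^2$. Then \eqref{E:energy} is the usual It\^o energy inequality up to $\eps$.

\begin{remark}\label{R:limits}
We do not know whether $\eps=0$ is possible. By Corollary \ref{C:main} it would give strongly right-continuous solutions for all data in $H$. To our knowledge this is open in dimension three even without noise. In particular, we do not claim that the selected solutions satisfy the exact inequality from almost every time, which the almost surely Markov solutions of \cite{FR} do.
\end{remark}

The rest of this section proves Theorem \ref{T:main}. In the autonomous case the coordinate $s$ is to be deleted from $\St$ throughout, which gives the last assertion of the theorem.

\subsection{Admissible triples}
A \emph{penalty} is a lower semicontinuous function $p:\St\times\R\to[0,\infty]$ such that $p(s,x,y)=0$ whenever $y\ge|x|^2$.

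\begin{definition}
An adapted process $X=(u,E,L)$ with c\`adl\`ag coordinates is \emph{$p$-admissible from $z\in\St$} if:
\begin{itemize}
\item[(T1)] $L$ is a copy of the noise;
\item[(T2)] $E$ is real valued, $E\ge|u|^2-1$, and for all $t$
\[
\Ex|E(t)|+\Ex\int_0^t\bigl(\|u\|_V^2+p(Z,E)\bigr)dr<\infty;
\]
\item[(T3)] equation \eqref{E:coord} holds for every $i$;
\item[(T4)] the following process is a supermartingale:
\[
S(t)=e^{-\lambda t}E(t)+\int_0^te^{-\lambda r}\bigl[\ell(Z(r))+p(Z(r),E(r))\bigr]dr .
\]
\end{itemize}
\end{definition}

By (T2), $u$ is locally bounded in $H$, hence weakly c\`adl\`ag. We regard $X$ as a random element of $\D$. By Lemma \ref{L:integral}(a), the canonical process under the law of $X$ is again admissible. We denote by $\Adm_p(z,y)$ the set of laws of triples which are $p$-admissible from $z$ and satisfy $\Ex E(0)\le y$.

\begin{lemma}\label{L:apriori}
For each $T$ there is a constant $C$, independent of $p$, $x$ and $y$, such that under every law in $\Adm_p(z,y)$ with $s\le T$,
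\begin{gather}
\sup_{t\le T}\Ex\bigl(|E(t)|+|S(t)|\bigr)+\Ex\int_0^T\bigl(\|u\|_V^2+p(Z,E)\bigr)dr\le C(2+y),\label{E:apriori}\\
\Pb\Bigl(\sup_{t\le T}|u(t)|^2>r\Bigr)\le C(2+y)/r,\qquad r>0.\label{E:sup}
\end{gather}
Moreover, with $C'$ depending on $s$ and $y$,
\begin{equation}\label{E:modulus}
\Ex\sup_{r\le t}\dist(Z(r),z)\le C'\sqrt t,\qquad t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell(s,x)\ge\frac a2\|x\|_V^2-a|x|^2-\frac2a|f(s)|_{V'}^2-\kappa$. Thus $\Ex S(t)\le y$ gives
\begin{multline*}
e^{-\lambda t}\,\Ex(1+E(t))+\Ex\int_0^te^{-\lambda r}\Bigl(\frac a2\|u\|_V^2+p(Z,E)\Bigr)dr\\
\le1+y+\int_0^t\Bigl(\kappa+\frac2a|f(s+r)|_{V'}^2\Bigr)dr+a\int_0^te^{-\lambda r}\,\Ex|u(r)|^2dr .
\end{multline*}
Since $|u|^2\le1+E$, Gronwall's lemma yields \eqref{E:apriori}. Next, $e^{-\lambda t}E(t)\le|S(t)|+\int_0^T|\ell(Z)|\,dr$ for $t\le T$, so \eqref{E:sup} follows from Lemma \ref{L:super}. Finally, \eqref{E:coord}, \eqref{E:growth}, \eqref{E:apriori} and Doob's inequality give $\Ex\sup_{r\le t}|(u(r)-x|e_i)|\le C''C_i\sqrt t$ for $t\le1$, with $C''$ independent of $i$. Summing over $i$ we obtain \eqref{E:modulus}.
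\end{proof}

\subsection{Tightness}

\begin{lemma}\label{L:compact}
If $z_n\to z$, $y_n\to y$ and $P_n\in\Adm_p(z_n,y_n)$, then a subsequence of $(P_n)$ converges to an element of $\Adm_p(z,y)$.
\end{lemma}

\begin{proof}
By \eqref{E:growth}, \eqref{E:apriori} and (T4), the quantities $\operatorname{Var}_T$ are bounded uniformly in $n$ for the coordinates of $u$ and $L$ and for $e^{-\lambda t}E(t)$. So Theorem \ref{T:MZ} applies. The variables $\sup_{t\le T}|u|^2+\int_0^T\|u\|_V^2\,dt$, $T\in\mathbb N$, are tight as well.

Apply Skorokhod's theorem to the paths and these variables jointly. Along a subsequence we obtain processes $X_n$ with laws $P_n$ and a c\`adl\`ag process $X$ such that, almost surely, $X_n\to X$ in $\Lz$ and Lemma \ref{L:det} applies to $(u_n)$ for every $T$. After a further extraction, $X_n(t)\to X(t)$ almost surely for each $t$ in a set $\tcal$ of full measure. We check (T1)--(T4) for $X$ and its augmented filtration.

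Independence and the laws of increments pass to the limit at times in $\tcal$, and then extend to all times by right-continuity. This proves (T1). All $L_n$ and $L$ have the same stochastically continuous law, so comparison with nearby times in $\tcal$ shows that $L_n(t)\to L(t)$ in probability for every $t$. Property (T2), and the bounds on $E$ and $S$ in \eqref{E:apriori}, follow from lower semicontinuity, Fatou's lemma and right-continuity.

Translations are continuous in $L^2$. Therefore $f(s_n+\cdot)\to f(s+\cdot)$ in $L^2(0,T;V')$. For the same reason (N.3) applies to the functions $u_n(\cdot-s_n)$, extended by zero. Translating back, we see that almost surely
\[
\sigma(Z_n)^*e_i\to\sigma(Z)^*e_i\quad\text{in }L^2(0,T;\hh).
\]
Also $b_i(Z_n)\to b_i(Z)$ in $L^1(0,T)$, by Lemma \ref{L:det} and because $e_i$ has compact support. Lemma \ref{L:integral}(b) now gives \eqref{E:coord} for $t\in\tcal$, and right-continuity gives it for all $t$. This is (T3).

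Let $r<t$ belong to $\tcal$. Let $\chi\ge0$ be a bounded continuous function of finitely many coordinates, taken at times in $\tcal\cap[0,r]$, which vanishes when $E(r)$ is large. Then
\begin{multline*}
\Ex\Bigl[\chi(X_n)\Bigl(e^{-\lambda t}E_n(t)+\int_r^te^{-\lambda r'}[\ell(Z_n)+p(Z_n,E_n)]\,dr'\Bigr)\Bigr]\\
\le\Ex\bigl[\chi(X_n)e^{-\lambda r}E_n(r)\bigr].
\end{multline*}
The right side converges by bounded convergence. On the left, the integral containing $f$ converges almost surely and is bounded in $L^2(\Omega)$, so its contribution converges. The other terms are bounded below and lower semicontinuous, so Fatou's lemma applies to them. Thus the inequality holds for $X$.

Removing the cutoff in $E(r)$ by dominated convergence, we find that $S$ is a supermartingale along $\tcal$. The same limiting argument gives $\Ex S(t)\le y$ for $t\in\tcal$. The regularization property of Section \ref{S:compact} yields (T4) and $\Ex E(0)\le y$.
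\end{proof}

\subsection{Faedo--Galerkin approximation}

\begin{lemma}\label{L:Galerkin}
For every $z=(s,x)$ and every penalty $p$, the set $\Adm_p(z,|x|^2)$ is not empty.
\end{lemma}

\begin{proof}
Let $\mu_n$ be a smooth even probability density on $H_n$ supported in $\{\|h\|_V\le1/n\}$. For $w\in H_n$ put
\[
\sigma_n(t,w)=\int_{H_n}\Pi_n\sigma(t,w+h)\,\mu_n(h)\,dh .
\]
This map is locally Lipschitz in $w$, uniformly in $t$. By Jensen's inequality it satisfies (N.1) with $\kappa_n=\kappa+(2+\lambda)n^{-2}$, and (N.2) for $v=e_i$ with constants independent of $n$. The finite-dimensional equation
\[
du_n=\sum_{i\le n}b_i(s+t,u_n)e_i\,dt+\sigma_n(s+t,u_n(t-))\,dL,\qquad u_n(0)=\Pi_nx,
\]
has a solution up to its explosion time.

Put $E_n=|u_n|^2$. By It\^o's formula and $\langle B(u_n),u_n\rangle=0$, the process $S_n$ of (T4), with $p=0$ and $\kappa_n$ in place of $\kappa$, is a local supermartingale. Running the proof of Lemma \ref{L:apriori} along a localizing sequence shows that there is no explosion and that $\Ex\int_0^T\|u_n\|_V^2\,dt<\infty$. Hence $S_n$ is bounded below on $[0,T]$ by an integrable variable. It is therefore a supermartingale, and the estimates of Lemma \ref{L:apriori} hold uniformly in $n$.

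The proof of Lemma \ref{L:compact} now applies to $(u_n,E_n,L)$, with one change. For $n\ge i$,
\[
\|\sigma_n(Z_n)^*e_i-\sigma(Z)^*e_i\|_{L^2(0,T;\hh)}\le\sup_{\|h\|_V\le1/n}\|\sigma(s+\cdot,u_n+h)^*e_i-\sigma(Z)^*e_i\|_{L^2(0,T;\hh)},
\]
and the right side tends to zero by (N.3). The limit is $0$-admissible, with $\Ex E(0)\le|x|^2$ and $E\ge|u|^2$. Every penalty vanishes along it.
\end{proof}

By Lemmas \ref{L:compact} and \ref{L:Galerkin}, the function
\[
\ecal_p(z)=\min\{y:\Adm_p(z,y)\ne\emptyset\}
\]
is well defined and lower semicontinuous, and $|x|^2-1\le\ecal_p(z)\le|x|^2$. The laws in $\Adm_p(z,\ecal_p(z))$ are called \emph{optimal}. They form a nonempty compact set. The set of pairs $(z,P)$ with $P$ optimal from $z$ is Borel, because $\{(z,y,P):P\in\Adm_p(z,y)\}$ is closed.

We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke} in the following form. A Borel subset of $\St\times\mathcal P(\Lz)$ with compact sections has a Borel projection on $\St$, and over this projection it contains the graph of a Borel map. In particular, there is a Borel selection of optimal laws.

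Define the shift by $\theta_\tau X=(u(\tau+\cdot),E(\tau+\cdot),L(\tau+\cdot)-L(\tau))$. To \emph{continue $X$ at $\tau$ by a kernel $Q$} means the following. On $\{\tau<\infty\}$ we sample $X'=(u',E',L')$ with conditional law $Q_{Z(\tau)}$. We keep $X(t)$ for $t<\tau$, and for $t\ge\tau$ we replace it by
\[
\bigl(u'(t-\tau),\ E'(t-\tau),\ L(\tau)+L'(t-\tau)\bigr).
\]
The next lemma is proved in Appendix B.

\begin{lemma}\label{L:dpp}
Let $X$ be $p$-admissible from $z$ and let $\tau$ be a stopping time.
\begin{itemize}
\item[(a)] Almost surely on $\{\tau<\infty\}$, the conditional law $P^\tau$ of $\theta_\tau X$ given $\fcal_\tau$ is $p$-admissible from $Z(\tau)$. Consequently $E(\tau)\ge\ecal_p(Z(\tau))$. In particular, $E(0)=\ecal_p(z)$ almost surely under every optimal law.
\item[(b)] Let $\hat E$ be adapted and c\`adl\`ag. Suppose that \textup{(T2)} and \textup{(T4)} hold for $(u,\hat E)$ up to time $\tau$, and that $\hat E(\tau)\ge\ecal_p(Z(\tau))$ on $\{\tau<\infty\}$. If $(u,\hat E,L)$ is continued at $\tau$ by a Borel selection of optimal laws, the resulting law belongs to $\Adm_p(z,\Ex\hat E(0))$.
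\end{itemize}
\end{lemma}

\subsection{Construction of the penalty}\label{S:penalty}
We may assume $\eps\le\frac12$. Put $\delta=\eps/2$ and $\Lambda=\{-\delta,0,\delta,2\delta,\dots\}$. For $q\in\Lambda$ the set $\ucal_q=\{(s,x):|x|^2>q\}$ is open in $\St$.

We want $\ecal_p>q-\delta$ on $\ucal_q$. To achieve this we repeatedly increase the penalty near the closed set where $\ecal_p\le q-\delta$. Starting from $\rho_q^0=0$, define inductively
\begin{align*}
p_j(z,y)&=\sum_{q\in\Lambda}\rho_q^j(z)\,(q-y)^+,\\
D_q^j&=\{z\in\St:\ecal_{p_j}(z)\le q-\delta\},\\
\rho_q^{j+1}(z)&=\rho_q^j(z)+16^j\,\one_{\ucal_q}(z)\,\one_{\{\dist(z,D_q^j)<2^{-j}\}}.
\end{align*}
Let
\[
\rho_q=\sup_j\rho_q^j,\qquad\rho=\sum_{q\in\Lambda}\rho_q,\qquad p=\sup_jp_j,\qquad\ecal=\ecal_p .
\]
The functions $\rho_q$ are sums of positive multiples of indicators of open subsets of $\ucal_q$. Hence $\rho$ is lower semicontinuous, and $p_j$ and $p$ are penalties. On a bounded subset of $H$ only finitely many $q$ contribute. We also have
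\begin{equation}\label{E:Lip}
p(z,y-\gamma)\le p(z,y)+\gamma\rho(z),\qquad\gamma\ge0 .
\end{equation}
From now on $p$ is this penalty, $\Opt_0(z)$ is the set of optimal laws from $z$, and $D_q=\{\ecal\le q-\delta\}$.

\begin{lemma}\label{L:penalty}
\begin{itemize}
\item[(a)] $\rho_q$ is bounded in a neighbourhood of every point outside $D_q$.
\item[(b)] $D_q\cap\ucal_q=\emptyset$ for all $q\in\Lambda$. Consequently \eqref{E:close} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The compact sets $\Adm_{p_j}(z,y)$ decrease with $j$. By \eqref{E:apriori} and monotone convergence, their intersection is $\Adm_p(z,y)$. Therefore $\ecal_{p_j}\uparrow\ecal$, and the closed sets $D_q^j$ decrease to $D_q$.

If $z\notin D_q$, there are $j_0$ and $r>0$ such that $\dist(z,D_q^j)\ge2r$ for all $j\ge j_0$. On the ball of radius $r$ about $z$, all the terms of $\rho_q$ with $j\ge j_0$ and $2^{-j}\le r$ vanish.

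(b) Suppose that $z\in D_q\cap\ucal_q$, and consider an optimal law from $z$. By \eqref{E:modulus},
\[
\Pb\Bigl(\sup_{r\le16^{-j}}\dist(Z(r),z)\ge2^{-j}\Bigr)\le C'2^{-j}.
\]
Recall that $z\in D_q^j$ for all $j$, that $\ucal_q$ is open and that $E(0)=\ecal(z)\le q-\delta$. By the Borel--Cantelli lemma and right-continuity, almost surely, for all large $j$ and all $r\le16^{-j}$,
\[
\dist(Z(r),D_q^j)<2^{-j},\qquad Z(r)\in\ucal_q,\qquad q-E(r)\ge\delta/2 .
\]
So for every large $j$ the $j$-th term of $\rho_q$ contributes at least $\delta/2$ to $\int_0^1p(Z,E)\,dr$. This integral is therefore infinite, contrary to (T2).

Given $z$, choose $q\in\Lambda$ with $q<|x|^2\le q+\delta$. Then $z\notin D_q$, so $\ecal(z)>q-\delta\ge|x|^2-\eps$.
\end{proof}

\subsection{Optimal triples}
For a path starting from $z$ put
\[
A(t)=\int_0^t\rho(Z(r))\,dr,\qquad\zeta=\inf\{t:A(t)=\infty\},\qquad\tau_m=\inf\{t:t+A(t)>m\}.
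\]
These depend only on $s$ and $u$. Since $A$ is left-continuous, $\tau_m\le m$ and $A(\tau_m)\le m$.

\begin{lemma}\label{L:optimal}
Under every $P\in\Opt_0(z)$ the following hold almost surely.
\begin{itemize}
\item[(a)] $\zeta>0$, $\tau_m<\zeta$ for all $m$, and $\tau_m\uparrow\zeta$. The function $A:[0,\infty)\to[0,\infty]$ is continuous.
\item[(b)] $E(t)=\ecal(Z(t))$ for all $t<\zeta$.
\item[(c)] If $\zeta<\infty$, then $u(\zeta)=u(\zeta-)$ and $\ecal(Z(\zeta))\le E(\zeta-)-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: $\zeta>0$.} The path $u$ is bounded on $[0,1]$, so only finitely many $q$ have to be considered. If $z\notin D_q$, then $\rho_q(Z(r))$ is bounded for small $r$, by Lemma \ref{L:penalty}(a). If $z\in D_q$, then $E(0)\le q-\delta$, so $\rho_q(Z(r))\le\frac2\delta\,p(Z(r),E(r))$ for small $r$. In both cases $\rho_q(Z)$ is integrable near $0$.

\emph{Step 2: $E(\tau)=\ecal(Z(\tau))$ for every stopping time $\tau\le\tau_m$.} By Lemma \ref{L:dpp}(a) and \eqref{E:close}, $E(t)\ge|u(t)|^2-\frac12$ at rational times. By right-continuity this holds at all times. Define
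\begin{gather*}
\Gamma=\min\bigl\{E(\tau)-\ecal(Z(\tau)),\tfrac12\bigr\}\ge0,\qquad N(t)=\Ex[\Gamma\mid\fcal_t],\\
K(t)=\exp\bigl(\lambda(t\wedge\tau)+A(t\wedge\tau)-(\lambda+1)m\bigr)N(t),\qquad\hat E=E-K .
\end{gather*}
Then $0\le K\le\frac12$ and $K(\tau)\le\Gamma$. Hence $\hat E\ge|u|^2-1$ and $\hat E(\tau)\ge\ecal(Z(\tau))$. By \eqref{E:Lip} and $A(\tau)\le m$, the integrability in (T2) holds for $\hat E$ up to $\tau$.

Integration by parts shows that
\[
M(t)=e^{-\lambda t}K(t)-\int_0^te^{-\lambda r}\rho(Z)K\,dr,
\]
stopped at $\tau$, is a martingale. The process in (T4) associated with $\hat E$ equals, for $t\le\tau$,
\[
S(t)-M(t)-\int_0^te^{-\lambda r}\bigl[p(Z,E)+\rho(Z)K-p(Z,E-K)\bigr]dr .
\]
The bracket is nonnegative by \eqref{E:Lip}, so (T4) holds up to $\tau$. Lemma \ref{L:dpp}(b) now gives
\[
\ecal(z)\le\Ex\hat E(0)=\ecal(z)-e^{-(\lambda+1)m}\,\Ex\Gamma .
\]
Thus $\Gamma=0$.

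\emph{Step 3.} By Step 2 and Lemma \ref{L:dpp}(a), the conditional law $P^{\tau_m}$ is optimal from $Z(\tau_m)$. Applying Step 1 to it gives $\tau_m<\zeta$. As $A$ is continuous on $[0,\zeta)$, we get $\tau_m+A(\tau_m)=m$, and (a) follows. Step 2 and the optional section theorem give (b).

By (a), $\zeta$ is predictable. The martingale in \eqref{E:coord} has a continuous predictable quadratic variation, so it does not jump at $\zeta$. Hence $u(\zeta)=u(\zeta-)$ on $\{\zeta<\infty\}$.

On this event $u$ is bounded on $[0,\zeta]$ and $A(\zeta)=\infty$. So for some $q$ the function $\rho_q(Z)$ fails to be integrable on every interval $(t,\zeta)$. Lemma \ref{L:penalty}(a) forces $Z(\zeta)\in D_q$. Since $\rho_q(Z)(q-E)^+$ is integrable on $[0,\zeta]$, we must also have $E(\zeta-)\ge q$. Therefore $\ecal(Z(\zeta))\le q-\delta\le E(\zeta-)-\delta$.
\end{proof}

\subsection{Selection up to the time $\zeta$}
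Take a countable family of coordinatewise continuous functions $\varphi:H\to[0,1]$ which determines finite measures on $H$. Let $(\beta_k,\varphi_k)_{k\ge1}$ enumerate all pairs formed by a positive rational and a member of this family. Put
\[
J_k(z,P)=\Ex_P\int_0^\infty e^{-\beta_kt-A(t)}\varphi_k(u(t))\,dt .
\]
Since $\rho$ is lower semicontinuous, Fatou's lemma shows that $A(t)$ is a lower semicontinuous function of $s$ and of the path in $\Lz$. Hence $J_k$ is upper semicontinuous on the graph of $\Opt_0$.

Let $v_k(z)$ be the maximum of $J_k(z,\cdot)$ on $\Opt_{k-1}(z)$, and let $\Opt_k(z)$ be the set of maximizers. Inductively, these sets are nonempty and compact and have a Borel graph. Indeed, $\{v_k\ge c\}$ is the projection of a Borel set with compact sections, so $v_k$ is Borel. The sets $\Opt_\infty(z)=\bigcap_k\Opt_k(z)$ have the same properties.

\begin{lemma}\label{L:Krylov}
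\begin{itemize}
\item[(a)] If $P\in\Opt_\infty(z)$ and $\tau$ is a stopping time, then $P^\tau\in\Opt_\infty(Z(\tau))$ almost surely on $\{\tau<\zeta\}$.
\item[(b)] All $P\in\Opt_\infty(z)$ give the same law to the pair $(\zeta,u(\cdot\wedge\zeta))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\tau_m\uparrow\zeta$, it suffices to treat $\tau\le\tau_m$. We show by induction on $k$ that $P^\tau\in\Opt_k(Z(\tau))$ almost surely. For $k=0$ this follows from Lemmas \ref{L:dpp}(a) and \ref{L:optimal}(b).

Assume the claim for $k-1$. Let $P'$ be obtained by continuing $P$ at $\tau$ by a Borel selection of $\Opt_k$. By Lemma \ref{L:dpp}(b), $P'\in\Opt_0(z)$. Additivity of $A$ gives, for $l\le k$,
\[
J_l(z,P')-J_l(z,P)=\Ex_P\Bigl[e^{-\beta_l\tau-A(\tau)}\bigl(v_l(Z(\tau))-J_l(Z(\tau),P^\tau)\bigr)\Bigr].
\]
For $l<k$ the right side vanishes, so $P'\in\Opt_{k-1}(z)$. For $l=k$ the left side is therefore nonpositive, while the integrand on the right is nonnegative. As $A(\tau)<\infty$, we conclude that $P^\tau\in\Opt_k(Z(\tau))$.

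(b) The function $t\mapsto\Ex_P[e^{-A(t)}\varphi_k(u(t))]$ is right-continuous by Lemma \ref{L:optimal}(a). Its Laplace transform at rational points is the same for all $P\in\Opt_\infty(z)$. Hence the measure
\[
T_t(z,\cdot)=\Ex_P\bigl[e^{-A(t)};\ u(t)\in\cdot\,\bigr]
\]
does not depend on $P$. Using a Borel selection, we see that it is Borel in $z$.

For $t_1<\dots<t_n$, condition successively at $t_{n-1},\dots,t_1$ and use (a). This expresses $\Ex_P[e^{-A(t_n)}\prod_ig_i(u(t_i))]$, for bounded Borel $g_i$, through the kernels $T$. So the measure $e^{-A(t)}P$ on $\sigma(u(r):r\le t)$ does not depend on $P$. The variable $A(t)$ is measurable for this $\sigma$-field, and it is finite exactly on $\{t<\zeta\}$. Therefore the same is true of the measure $P(\,\cdot\cap\{t<\zeta\})$.

These measures determine the law of $u$ killed at $\zeta$. Since $u(\zeta)=u(\zeta-)$, assertion (b) follows.
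\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Fix a Borel selection $Q_z\in\Opt_\infty(z)$.

\medskip
\noindent\textbf{Step 1: construction.} Let $X_1$ have law $Q_z$. If the time $\zeta$ of $X_n$ is finite, sample $X_{n+1}$ from $Q_{z'}$, where $z'\in\St$ is the state of $X_n$ at that time. Let $\zeta_n$ be the sum of the first $n$ times $\zeta$, with $\zeta_n=\infty$ once one of them is infinite. Let $X^n$ be the concatenated path which follows $X_1,\dots,X_{n-1}$ up to their times $\zeta$ and then follows $X_n$ forever. Denote its law by $P_z^n$.

The law $P_z^{n+1}$ is obtained by continuing $Q_z$ at $\zeta$ by the kernel $P^n$. By Lemma \ref{L:dpp} and induction, $P_z^n\in\Opt_0(z)$ for all $n$.

Each piece starts with its budget equal to $\ecal$. So by Lemma \ref{L:optimal}, on $\{\zeta_n\le T\}$ the supermartingale $S$ of $X^{n+1}$ has downward jumps of size at least $\delta e^{-\lambda T}$ at the $n$ distinct times $\zeta_1,\dots,\zeta_n$. By \eqref{E:apriori} and Lemma \ref{L:super}, $\Pb(\zeta_n\le T)\to0$. Thus $\zeta_n\to\infty$ almost surely.

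The infinite concatenation $X$ is therefore defined for all times. Its law $P_z$ is Borel in $z$. It is the limit of $P_z^n$, so $P_z\in\Opt_0(z)$. By construction, $P_z$ is $Q_z$ continued at $\zeta$ by the kernel $P$. We define $\Pb_{s,x}$ as the law of $u$ under $P_z$.

\medskip
\noindent\textbf{Step 2: proof of (i) and (iii).} Assertion (i) follows from Lemma \ref{L:transfer} and \eqref{E:apriori}. Applying Lemma \ref{L:optimal}(b) to each piece, we get $E(t)=\ecal(Z(t))$ for all $t$, almost surely. The process in (iii) is thus $S$ minus an integrable nondecreasing adapted process. It is a c\`adl\`ag supermartingale, and it is adapted to the filtration of $u$.

\medskip
\noindent\textbf{Step 3: proof of (ii).} Put $\Psi(z)=\Ex_{s,x}\Phi$. Let $\tau$ be a stopping time of $(\dcal_{t+})$ and let $C\in\dcal_{\tau+}$. Evaluating both on $X$, we claim that for every $n$ and every $z$
\begin{equation}\label{E:claim}
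\Ex\bigl[\one_C\one_{\{\tau<\zeta_n\}}\Phi(u(\tau+\cdot))\bigr]=\Ex\bigl[\one_C\one_{\{\tau<\zeta_n\}}\Psi(Z(\tau))\bigr].
\end{equation}
Letting $n\to\infty$ then gives (ii).

For a path $\omega$ started at time $s'$, let $\hat\Phi(s',\omega)$ be the mean of $\Phi$ over the continuation of $\omega$ at $\zeta$ by the kernel $P$. This is a Borel function of $(s',\zeta,u(\cdot\wedge\zeta))$. By Step 1 and Lemma \ref{L:Krylov}(b),
\begin{equation}\label{E:hat}
\Ex_{Q'}\hat\Phi(s',\cdot)=\Psi(z')\qquad\text{for all }z'=(s',x')\text{ and }Q'\in\Opt_\infty(z').
\end{equation}

Let $n=1$. The paths $X$ and $X_1$ agree before $\zeta_1$. Hence the event $\{\tau<\zeta_1\}$, and on it the values of $\tau$ and $\one_C$, can be computed from $X_1$ instead of $X$. On this event the time $\zeta$ of $\theta_\tau X_1$, started at time $s+\tau$, is $\zeta_1-\tau$. Conditioning on $X_1$, we see that the left side of \eqref{E:claim} equals
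\[
\Ex_{Q_z}\bigl[\one_C\one_{\{\tau<\zeta\}}\hat\Phi(s+\tau,\theta_\tau\omega)\bigr].
\]
Now condition at $\tau$. Lemma \ref{L:Krylov}(a) and \eqref{E:hat} give \eqref{E:claim} for $n=1$.

Assume \eqref{E:claim} for $n$. To prove it for $n+1$, it remains to treat the event $\{\zeta_1\le\tau<\zeta_{n+1}\}$. The event $\{\zeta_1\le\tau\}$ depends only on $X_1$. Fix a value of $X_1$ for which it occurs and $\zeta_1<\infty$. Then $X'=\theta_{\zeta_1}X$ is the process of Step 1 started from $Z(\zeta_1)$. As a function of $X'$, the time $\tau'=\tau-\zeta_1$ is a stopping time of $(\dcal_{t+})$, and the section of $C$ belongs to $\dcal_{\tau'+}$. Apply the induction hypothesis to $X'$ and integrate over $X_1$. This proves \eqref{E:claim}, and the theorem follows. \qed

\section{Appendix A: Stochastic integrals}

Let $L$ be a copy of the noise and let $\xi$ be a predictable process with paths in $L^2_{loc}([0,\infty);\hh)$. Define $\xi^{(m)}=0$ on $[0,1/m]$. On $(k/m,(k+1)/m]$, $k\ge1$, let $\xi^{(m)}$ be the average of $\xi$ over the preceding interval, projected onto the span of the $h_j$ with $j\le m$. Then
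\[
I_t^m(\xi,L)=\int_0^t\xi^{(m)}\,dL
\]
is a finite sum, given by a fixed Borel function of the two paths.

\begin{lemma}\label{L:integral}
\begin{itemize}
\item[(a)] $I_t^m(\xi,L)\to\int_0^t\xi\,dL$ in probability.
\item[(b)] Let $(\xi_n,L_n)$ and $(\xi,L)$ be such pairs on one probability space, each with its own filtration. Suppose that $\xi_n\to\xi$ in $L^2(0,t;\hh)$ almost surely and that $L_n(r)\to L(r)$ in probability for every $r$. Then $\int_0^t\xi_n\,dL_n\to\int_0^t\xi\,dL$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $\xi\mapsto\xi^{(m)}$ are contractions of $L^2(0,t;\hh)$ and converge strongly to the identity. By stopping and the isometry, for $\gamma>0$,
\[
\Pb\Bigl(\Bigl|\int_0^t\xi\,dL-I_t^m(\xi,L)\Bigr|>\gamma\Bigr)\le\gamma+\Pb\bigl(\|\xi-\xi^{(m)}\|_{L^2(0,t;\hh)}^2>\gamma^3\bigr).
\]
This proves (a). In (b) the sequence $(\xi_n)$ is almost surely relatively compact, so $\sup_n\|\xi_n-\xi_n^{(m)}\|_{L^2(0,t;\hh)}\to0$. The approximation in (a) is therefore uniform in $n$. For fixed $m$ we have $I_t^m(\xi_n,L_n)\to I_t^m(\xi,L)$ in probability, and (b) follows.
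\end{proof}

The next lemma uses the classical construction of Yamada and Watanabe; see \cite[Section IV.1]{IW}.

\begin{lemma}\label{L:transfer}
If $P$ is an admissible law from $z$, then its $u$-marginal is the law of a martingale solution in the sense of Definition \ref{D:solution}.
\end{lemma}

\begin{proof}
Take a filtered space $(\Omega,\fcal,(\fcal_t),\Pb)$ carrying $W$ and $\eta$, and define $L$ by \eqref{E:L}. Let $R(l,d\omega')$ be the conditional law under $P$ of the canonical path, given that its noise component is $l$. On $\Omega\times\D$ consider the measure $\bar\Pb=\Pb(d\omega)R(L(\omega),d\omega')$. The second component has law $P$, and its noise component equals $L(\omega)$ almost surely.

Let $C\in\dcal_t$. By (T1), $R(L,C)$ is almost surely a function of $L|_{[0,t]}$, so it is $\fcal_t$-measurable. If $C'\in\fcal_t$ and $\Xi$ is a bounded function of the increments of $(W,\eta)$ after $t$, then
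\[
\bar\Ex[\one_{C'\times C}\,\Xi]=\Ex[\one_{C'}R(L,C)\,\Xi]=\bar\Pb(C'\times C)\,\Ex\,\Xi .
\]
So $W$ and $\eta$ remain a Wiener process and a Poisson random measure for the filtration $\fcal_t\otimes\dcal_t$. By right-continuity the same holds for its usual augmentation.

By Lemma \ref{L:integral}(a), equation \eqref{E:coord} holds on this space. This is the identity of Definition \ref{D:solution} for $v=e_i$. It extends to $v\in\vcal$ because the span of the $e_i$ is dense in $V_*$ and $\Ex\int_0^t\|\sigma(Z)\|_{HS}^2\,dr<\infty$.
\end{proof}

\section{Appendix B: Proof of Lemma \ref{L:dpp}}

The argument follows the pattern of \cite[Sections 6.1 and 12.2]{SV}. Let $\psi$ be the L\'evy exponent of $L$. For an adapted c\`adl\`ag process starting from $0$, property (T1) is equivalent to the martingale property of
\begin{equation}\label{E:char}
e^{i\langle\vartheta,L(t)\rangle}+\psi(\vartheta)\int_0^te^{i\langle\vartheta,L(r)\rangle}\,dr
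\end{equation}
for all finitely supported rational vectors $\vartheta$.

\medskip
(a) Replacing $\tau$ by $\tau\wedge n$, we may assume that $\tau$ is bounded. By optional sampling, $\theta_\tau X$ satisfies (T1)--(T4) for the filtration $(\fcal_{\tau+t})$, with the $\fcal_\tau$-measurable initial state $Z(\tau)$. In particular, its process in (T4) is
\[
E(\tau)+e^{\lambda\tau}\bigl(S(\tau+t)-S(\tau)\bigr).
\]
Test the martingale property of \eqref{E:char}, and the supermartingale property of this process, between rational times $r<t$ against a countable algebra generating $\dcal_r$. Condition on $\fcal_\tau$. Outside one null set, all the resulting relations hold under $P^\tau$, together with (T2) at rational times. Right-continuity and the regularization property give (T1), (T2) and (T4) under $P^\tau$.

For each $i$ and each rational $t$, a subsequence of the sums $I_t^m$ for the shifted process converges almost surely to
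\[
(u(\tau+t)-u(\tau)|e_i)-\int_0^tb_i(Z(\tau+r))\,dr .
\]
This remains true under almost every $P^\tau$. Lemma \ref{L:integral}(a), applied under $P^\tau$, yields (T3).

The initial budget under $P^\tau$ is the constant $E(\tau)$, so $E(\tau)\ge\ecal_p(Z(\tau))$. For an optimal law, the case $\tau=0$ and $\Ex E(0)\le\ecal_p(z)$ give $E(0)=\ecal_p(z)$.

\medskip
(b) Let $Q$ be the selection. We work on $\Omega\times\D$ with the measure $\Pb(d\omega)Q_{Z(\tau)}(d\omega')$; on $\{\tau=\infty\}$ the second factor is an arbitrary fixed law. Let $\mathcal G_t$ be generated by $\fcal_{t\wedge\tau}$ and, on $\{\tau\le t\}$, by the path $\omega'$ stopped at $t-\tau$.

Let $N$ be an $(\fcal_t)$-supermartingale up to $\tau$. Let $N'$ depend $\fcal_\tau$-measurably on $\omega$, and suppose that for each $\omega$ it is a $(\dcal_t)$-supermartingale under $Q_{Z(\tau)}$ starting from $0$. Then, if it is integrable, the process
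\begin{equation}\label{E:glue}
N(t\wedge\tau)+N'\bigl((t-\tau)^+\bigr)
\end{equation}
is a $(\mathcal G_t)$-supermartingale. Indeed, let $C\in\mathcal G_r$. The increment of the first term after $r$ involves only the set $C\cap\{\tau>r\}$, which belongs to $\fcal_r$. For the second term fix $\omega$. The section of $C$ lies in $\dcal_{r-\tau}$ if $\tau\le r$, and it is trivial otherwise. Fubini's theorem gives the assertion. The same holds for martingales, and for the usual augmentation of $(\mathcal G_t)$.

Applying this to \eqref{E:char} proves (T1) for the continued process. We have $2+\ecal_p(Z(\tau))\le2+\hat E(\tau)$, and the right side is integrable on $\{\tau\le T\}$. So \eqref{E:apriori}, applied to the laws $Q_{Z(\tau)}$, gives (T2) and the required integrability.

Let $\hat S$ and $S'$ be the processes of (T4) for $(u,\hat E)$ and for $\omega'$. By (a), $S'(0)=\ecal_p(Z(\tau))$. The process of (T4) for the continued triple is therefore
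\[
\hat S(t\wedge\tau)+\one_{\{\tau\le t\}}e^{-\lambda\tau}\bigl(S'(t-\tau)-S'(0)\bigr)-\one_{\{\tau\le t\}}e^{-\lambda\tau}\bigl(\hat E(\tau)-\ecal_p(Z(\tau))\bigr).
\]
This is a process of the form \eqref{E:glue} minus an integrable nondecreasing adapted process. Hence (T4) holds, and the mean initial budget is at most $\Ex\hat E(0)$.

Finally, split the stochastic integral in \eqref{E:coord} at $\tau$. By Lemma \ref{L:integral}(a), the part before $\tau$ is unchanged, and the part after $\tau$ is the limit in probability of the sums $I^m$ computed from $\omega'$. Under each $Q_{Z(\tau)}$, and hence under the whole measure, these sums converge in probability to the value required by \eqref{E:coord}. This proves (T3). \qed

\end{document}
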